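# The ρ–π Puzzle and the D Wave: A Sum Rule for J/ψ, ψ′ and ψ″ Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-gluon amplitude for the decay of a vector charmonium into ρπ is calculated for both the S and the D wave, at leading order in $\alpha_s$ and twist and for any quark velocity. The D-wave amplitude has been a free parameter in explanations of the ρ–π puzzle by S–D mixing. Per unit leptonic coupling it is 12–25 times the static S-wave amplitude. The amplitudes of J/ψ, ψ′ and ψ″ = ψ(3770) then obey a sum rule from which $\alpha_s$ and the unknown radiative correction to the S wave drop out. For the favoured mixing angle, mixing supplies 13–30% of the difference between J/ψ and ψ′, and quark motion supplies the rest. We find Γ(ψ″→ρπ) ≈ 0.05–0.75 keV, whereas an explanation by mixing alone requires about 10 keV.

---

The ρπ branching fraction is $(1.88\pm0.12)\times10^{-2}$ for the J/ψ and $(3.2\pm1.2)\times10^{-5}$ for the ψ′ [1]. The ratio is 0.17%, against 13% for decays to $e^+e^-$. Tuan [2] studied this puzzle with the parametrization of Seiden, Sadrozinski and Haber [3], in which the ρπ amplitude is the sum of a strong term $g$ and an electromagnetic term $e$. He inferred $g\simeq-e$ for the ψ′. He ascribed this small value to hadron helicity conservation [4], and the large J/ψ rate to a nearby glueball. In that analysis, and in the fuller fits made since [5], $g$ is adjusted separately for each state. Our aim is to calculate how it changes from one state to another.

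Many mechanisms have been proposed, among them a vector glueball, intrinsic charm and colour-octet annihilation [6]. Two are closest to the present work.

Rosner [7] suggested that the 2S and 1D components of the ψ′ cancel in this channel. He chose the D-wave amplitude to produce the cancellation, and predicted Γ(ψ″→ρπ) = 9.8 ± 3.0 keV. D-wave annihilation has since been calculated inclusively, and modelled for exclusive modes by charmed meson loops [8]. We know of no short-distance calculation for ρπ.

Chernyak and Zhitnitsky [9] obtained the leading QCD amplitude for a static S-wave pair. Kivel [10] added the S-wave relativistic corrections and resummed a class of them. He found them large and negative, and noted that the uncalculated radiative correction is the same for J/ψ and ψ′. We adopt his framework and this observation. The new results are the D-wave amplitude, a closed solution of the convolutions for both waves, and the sum rule. Our S-wave coefficient also differs from his, as discussed in Remark (i).

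At leading order a colour-singlet $c\bar c$ pair emits three gluons. Gluon 3 becomes a constituent of one meson, which moves along $+z$ with momentum fractions $x_1,x_2,x_3$. Gluons 1 and 2 each create a light pair shared with the other meson, whose fractions are $y_1=y$ and $y_2=1-y$. We set $y_3=0$ and $z=1-2y$. In units $M/2=1$, where $M$ is the charmonium mass, gluon $i$ has energy and momentum

$$\omega_i=x_i+y_i,\qquad \kappa_i=x_i-y_i .$$

The current of a massless back-to-back pair is transverse, so each gluon carries $J_z=\pm1$. For initial $J_z=+1$, two gluons $a,b$ carry $+1$ and the remaining gluon $c$ carries $-1$. If the constituent gluon belongs to the pion, then $c=3$. If it belongs to the ρ, we may label the quarks so that $c=2$. The colour factor is totally symmetric, so the charm line gives the same amplitude $T$ as three-photon annihilation in QED.

Write the twist-2 and twist-3 distribution amplitudes as $6y(1-y)h_2(z)$ and $360x_1x_2x_3^2h_3(x)$. The light-quark factors do not depend on the motion of the charm quarks, and we take them from Eqs. (18)–(20) of Ref. [10]. The helicity amplitude for each charge state is $1600\pi^2\alpha_s^2f_\psi f_\rho^\perp f_{3\pi}\mathcal A/M^3$. Dividing the resulting width by $\Gamma_{ee}=16\pi\alpha^2f_\psi^2/(27M)$ gives

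$$\frac{\Gamma_{3g}(\rho\pi)}{\Gamma_{ee}}=5.4\times10^5\,\pi^2\Big(\frac{2p}{M}\Big)^3\Big(\frac{\alpha_s^2f_\rho^\perp f_{3\pi}}{\alpha M^3}\Big)^2|\mathcal A|^2, \tag{1}$$

$$\mathcal A=\mathcal A_\pi+0.99\,\mathcal A_\rho,\qquad \mathcal A_{\pi,\rho}=-\frac1\ell\int dy\,dx_1dx_2\;x_3\,h_2h_3\,T . \tag{2}$$

Here $p$ is the meson momentum, $\ell$ is the leptonic amplitude of the same pair, and the subscript names the meson containing the gluon. The couplings are $f_\rho^\perp=0.143$ GeV and $f_{3\pi}=0.0031$ GeV², and 0.99 is the ratio of the couplings multiplying the two terms [10]. Thus $\mathcal A$ is Tuan's $g$ with the leptonic coupling and the powers of $M$ removed.

To find $T$, put the pair on shell with momenta $(1,\pm\mathbf q)$, so that $v=|\mathbf q|$ and $m^2=1-v^2$. This prescription is complete through order $v^2$, and beyond that it sums the terms described by the $c\bar c$ wave function [11]. Let

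$$w=q_z,\qquad q_\pm=q_x\pm iq_y,\qquad t=q_+q_-=v^2-w^2,\qquad \epsilon=1-w^2 .$$

The average $\langle\cdots\rangle$ over the direction of $\mathbf q$ makes $w$ uniform on $[-v,v]$.

The spinors $u,u'$ are eigenvectors of $H=\boldsymbol\alpha\cdot\mathbf q+\beta m$ with eigenvalues $+1,-1$. Write $[X]=u'^\dagger Xu$. For a spin triplet, $[1]=[\gamma_5]=0$ and $[\boldsymbol\alpha]=2\mathbf J$, where $\mathbf J$ is the spin vector with its component along $\mathbf q$ multiplied by $m$. For polarization $\boldsymbol\xi$, the spin vector is $\boldsymbol\xi$ in the S wave and $\boldsymbol\xi-3\hat{\mathbf q}(\hat{\mathbf q}\cdot\boldsymbol\xi)$ in the D wave. Both cases therefore have the form

$$\mathbf J=\boldsymbol\xi-\lambda\,\mathbf q(\mathbf q\cdot\boldsymbol\xi),\qquad \lambda_S=\frac1{1+m},\qquad \lambda_D=\frac{1+2m}{v^2}. \tag{3}$$

The identity $H\boldsymbol\sigma-\boldsymbol\sigma H=-2i\,\mathbf q\times\boldsymbol\alpha$ gives $[\boldsymbol\sigma]=2i\,\mathbf q\times\mathbf J$.

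Take $\boldsymbol\xi=(1,i,0)/2$. The vertices $V_\pm=(\alpha_x\mp i\alpha_y)/2$ satisfy $V_\pm^2=0$, $V_+V_-V_+=V_+$ and $\{H,V_\pm\}=2e_\pm$, with $e_\pm=q_\mp/2$. Their matrix elements are

$$\begin{aligned}
&[V_+]=1-\tfrac12\lambda t,\qquad [V_-]=-\tfrac12\lambda q_+^2,\qquad [\alpha_zV_+]=-w,\\
&[V_\mp V_\pm]=\mp\tfrac12q_+,\qquad [\alpha_zV_\mp V_\pm]=-\tfrac12\lambda q_+w .
\end{aligned}\tag{4}$$

In particular $\ell=\langle[V_+]\rangle=1-\lambda v^2/3$. Define

$$d_i^0=\omega_i-2x_iy_i,\qquad d_i=d_i^0-w\kappa_i,\qquad \bar d_i=d_i^0+w\kappa_i,$$

and $K_i=(\omega_i+\kappa_i\alpha_z)/2$, $\bar K_i=(\omega_i-\kappa_i\alpha_z)/2$. The two charm propagators act on the spinors as

$$\begin{aligned}
(1-\omega_i-H+\kappa_i\alpha_z)^{-1}V_iu&=-(e_i-K_iV_i)u/d_i,\\
u'^\dagger V_l(\omega_l-1-H-\kappa_l\alpha_z)^{-1}&=-u'^\dagger(e_l+\bar K_lV_l)/\bar d_l .
\end{aligned}$$

The ordering $i,j,l$ thus contributes $N_{ijl}/(d_i\bar d_l)$, where $N_{ijl}=[(e_l+\bar K_lV_l)V_j(e_i-K_iV_i)]$. With $S=x_ay_b+y_ax_b$ and $S'=x_ay_b-y_ax_b$, Eq. (4) gives

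$$\begin{aligned}
N_{acb}&=-\tfrac12(S-wS')+\tfrac t8\big\{2-\omega_c+\lambda\big(2S-t-w\kappa_a+w\kappa_b\big)\big\},\\
N_{cab}=N_{cba}&=\tfrac t8\big\{2-\omega_c-\lambda(t+w\kappa_c)\big\}.
\end{aligned}\tag{5}$$

The three reversed orderings follow from $w\to-w$ and double the average. Momentum conservation gives $2S=d_a^0+d_b^0-d_c^0$. Using this and $w\kappa_c=d_c^0-d_c$, the six diagrams add up to

$$\boxed{-T=\left\langle\frac{S-wS'}{d_a\bar d_b}-\frac t4\left\{(2-\omega_c)\Sigma+\lambda\Big(\frac2{d_a}+\frac2{d_b}-(t+d_c^0)\Sigma\Big)\right\}\right\rangle} \tag{6}$$

where

$$\Sigma=\frac1{d_1\bar d_2}+\frac1{d_1\bar d_3}+\frac1{d_2\bar d_3}.$$

Equation (6) passes three checks. First, as $v\to0$ the S wave gives $S/(d_a^0d_b^0)$, the kernel of Refs. [9,10]. The D wave vanishes in this limit, as it must, by a cancellation between the first term and the $\lambda$ term.

Second, for $c=3$ and $x_3\to0$,

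$$T\to\Big\langle e_-\Big(\frac1{d_3}+\frac1{\bar d_3}\Big)\cdot e_+[V_+]\Big(\frac1{d_1}+\frac1{d_2}\Big)\Big\rangle . \tag{7}$$

This is the eikonal factor times the two-gluon amplitude, as the soft theorem requires. It describes electric dipole emission followed by P-wave annihilation, a process absent at $v=0$. Its $1/x_3$ pole is cancelled by the weight in Eq. (2).

The third check tests the full dependence on $v$ with one boson off shell. Set $y=0$, $x_1=R(1-x)$, $x_2=1-R$ and $x_3=Rx$, with $R=1+Q^2/M^2$. Take $\lambda=1$, which is a photon-like vertex, and average over $c=1,3$. This describes $\gamma_T^*g\to\psi g$, and with $X=1/(x-x^2)$ Eq. (6) becomes

$$-T=\Big\langle\frac1{R\epsilon}-\frac t4\Big\{\frac{2(2-R-t)X}{R^2\epsilon^2}+\frac{2+X}{R\epsilon}\Big\}\Big\rangle .$$

It is to be integrated against $X$ times a gluon distribution. For a flat distribution the double poles drop out of the imaginary part, which amounts to setting $X=2$ above. With $\mu^2=R\epsilon-t=m^2+\epsilon Q^2/4$, the result is

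$$R\,\Big\langle\frac{m^2(\mu^2-t)+(1+w^2)\mu^2t}{(\mu^2+t)^3}\Big\rangle .$$

Up to a constant factor, this is the small-dipole overlap obtained independently by applying $\nabla_\perp^2$ to the light-cone photon wave function, as in the treatment of diffractive production [12].

The convolutions in Eq. (2) can be done exactly. Put $s=1-x_1$ and $Z=z-w$. Since $\bar d_2-d_1=x_3Z$, partial fractions give

$$\int x_3\Sigma f=2\int\frac f{d_1}\Big(\frac1Z+\frac1{1+w}\Big) \tag{8}$$

for any $f(x,z)$ symmetric under $x_1\leftrightarrow x_2$, $z\to-z$. Here and below $1/Z$ is a principal value, and only the part even in $w$ is kept. The $x_2$ integral is polynomial. What remains are the integrals

$$G_{nk}=\int_0^1\!ds\!\int_0^1\!dy\,\frac{s^nz^k}{d_1},\qquad P_{nk}=\int_0^1\!ds\!\int_0^1\!dy\,\frac{s^nz^k}{Zd_1},\qquad \Lambda_{nk}=P_{nk}+\frac{G_{nk}}{1+w}.$$

Let $L=\operatorname{artanh}w$, $\nu_k=\int_0^1z^kdy$ and $H_n=\sum_{j=1}^n1/j$. Then

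$$\begin{aligned}
G_{00}&=\frac{\pi^2}4+L^2,\qquad G_{n+1,0}=\frac{1-w}2G_{n0}+\frac{H_n+2L}{2(n+1)},\\
G_{0,k+1}&=wG_{0k}+\int_0^1dy\,z^k\Big(\ln\frac{1+z}{1-z}-2L\Big),\\
G_{n+1,k+1}&=\frac{1-w}2(G_{nk}+G_{n,k+1})+wG_{n+1,k}-\frac{\nu_k}{n+1},\\
P_{n0}&=\frac{H_n}{(n+1)\epsilon},\qquad P_{n,k+1}=wP_{nk}+G_{nk}.
\end{aligned}\tag{9}$$

To derive these, write $2d_1=\epsilon-Z\Xi$ with $\Xi=2s-1+w$. The four corners of the integration region give

$$2G_{00}=2\,\mathrm{Li}_2(1)-\mathrm{Li}_2(-e^{2L})-\mathrm{Li}_2(-e^{-2L})=\tfrac12\pi^2+2L^2 .$$

The relation $\int dy\,\Xi/d_1=\ln\frac s{1-s}+2L$ gives $G_{n+1,0}$ and $P_{n0}$. The relation $\int ds\,Z/d_1=\ln\frac{1+z}{1-z}-2L$ gives $G_{0,k+1}$. The other two follow from $d_1=\frac12(1-w)(1+z)-sZ$ and $z=Z+w$.

Denote by $F,\sigma,\tau,Y$ the convolutions, with weight $x_3h_2h_3$, of

$$\frac{S-wS'}{d_a\bar d_b},\qquad \Sigma,\qquad (2-\omega_c)\Sigma,\qquad \frac2{d_a}+\frac2{d_b}-d_c^0\Sigma .$$

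Then for either wave

$$\mathcal A=\frac{\big\langle F-\frac t4\{\tau+\lambda(Y-t\sigma)\}\big\rangle}{1-\lambda v^2/3}. \tag{10}$$

For the π term, $S-wS'=d_1-x_3y(1+w)$. For the ρ term, the first integrand is $y/d_1$, and we symmetrize the others using

$$\omega_1-\omega_2=x_1-x_2-z,\qquad d_1^0+d_2^0=1+z(x_1-x_2),\qquad d_2^0-d_1^0=zx_3 .$$

Take $h_2=z^k$ with $k$ even. Suppress the index $k$, and let a prime mean $k\to k+1$. The results are:

| term, $h_3$ | $F$ | $\sigma$ | $\tau$ | $Y$ |
|---|---|---|---|---|
| π, $1$ | $\frac12\{(1+w)G_2-\epsilon P_2\}$ | $2\Lambda_1$ | $4\Lambda_1-\Lambda_2$ | $2G_2-\Lambda_2$ |
| π, $x_3$ | $\frac13\{(1+w)G_3-\epsilon P_3\}$ | $\Lambda_2$ | $2\Lambda_2-\frac23\Lambda_3$ | $\frac43G_3-\frac23\Lambda_3$ |
| ρ, $1$ | $\frac14(G_2-G_2')$ | $2\Lambda_1$ | $2\Lambda_1+\frac12\Lambda_2$ | $G_2+\frac{\nu_k}\epsilon-\Lambda_1-\Lambda_1'+\frac32\Lambda_2'$ |
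| ρ, $x_3$ | $\frac16(G_3-G_3')$ | $\Lambda_2$ | $\Lambda_2+\frac13\Lambda_3$ | $\frac23G_3+\frac{\nu_k}{3\epsilon}-\frac12\Lambda_2-\frac12\Lambda_2'+\frac23\Lambda_3'$ |
| ρ, $x_1-x_2$ | $\frac14(G_2-G_2')-\frac13(G_3-G_3')$ | $0$ | $\Lambda_1-3\Lambda_2+\frac73\Lambda_3-\Lambda_1'+\frac32\Lambda_2'$ | $G_2-\frac43G_3-\frac12\Lambda_2'+\frac23\Lambda_3'$ |

Now expand $F=F_0+F_2w^2+\cdots$, and likewise $\sigma,\tau,Y$. The vanishing of the static D wave requires $Y_0=2F_0$. This holds in every row for $k=0$ and $k=2$, which checks the integration. We use

$$\langle w^2\rangle=\tfrac13v^2,\quad \langle t\rangle=\tfrac23v^2,\quad \langle tw^2\rangle=\tfrac2{15}v^4,\quad \langle t^2\rangle=\tfrac8{15}v^4,\quad \lambda_D=3/v^2-1+\cdots$$

to obtain

$$\mathcal A_S=C_0-C_Sv^2+O(v^4),\qquad \mathcal A_D=C_D+O(v^2), \tag{11}$$

$$C_0=F_0,\qquad C_S=\frac{\tau_0}6-\frac{F_2}3,\qquad C_D=F_0+F_2+\frac65\sigma_0-\frac12\tau_0-\frac3{10}Y_2 .$$

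For asymptotic distribution amplitudes, $h_2=h_3=1$, the coefficients $(C_0,C_S,C_D)$ are

$$\pi:\ \Big(\frac{\pi^2-4}{32},\ \frac{\pi^2+1}{12},\ \frac{19\pi^2+132}{160}\Big),\qquad \rho:\ \Big(\frac{20-\pi^2}{64},\ \frac{\pi^2+22}{48},\ \frac{65\pi^2+188}{320}\Big). \tag{12}$$

The full set needed below is:

| term, $h_3$ | $C_0,\ C_S,\ C_D$ for $h_2=1$ | $C_0,\ C_S,\ C_D$ for $h_2=z^2$ |
|---|---|---|
| π, $1$ | 0.1834, 0.9058, 1.997 | 0.0666, 0.3777, 0.854 |
| π, $x_3$ | 0.0750, 0.3195, 0.968 | 0.0278, 0.1381, 0.429 |
| ρ, $1$ | 0.1583, 0.6640, 2.592 | 0.0500, 0.2837, 1.081 |
| ρ, $x_3$ | 0.0777, 0.2764, 1.005 | 0.0241, 0.1233, 0.431 |
| ρ, $x_1-x_2$ | 0.0028, 0.0820, −0.251 | 0.0018, 0.0454, −0.145 |

We consider three models. Model I is asymptotic. Models II± use the QCD sum rule parameters collected in Ref. [10]. In these, $h_2=1+\frac32a_2(5z^2-1)$ with $a_2=0.11$ in the π term and $0.19$ in the ρ term, and

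$$h_{3\pi}=1-0.55(7x_3-3),\qquad h_{3\rho}=1-(7x_3-3)\pm4.5(x_1-x_2).$$

The last sign depends on how the published conventions map onto our quark labels. We keep both choices and count their difference as model uncertainty.

The totals appear in the last table below. They give $C_S/C_0=4.6$–$8.0$ and $C_D/C_0=12$–$25$. These large ratios come from the process (7), and the next terms of the expansion are moderate. In model I, Eq. (10) gives

$$\mathcal A_S=0.340-1.563v^2-0.20v^4+\cdots,\qquad \mathcal A_D=4.56-3.2v^2+\cdots . \tag{13}$$

We now apply this to the physical states. Following Rosner [7], take the J/ψ to be a pure S wave and

$$\psi'=\cos\phi\,|2S\rangle-\sin\phi\,|1D\rangle,\qquad \psi''=\sin\phi\,|2S\rangle+\cos\phi\,|1D\rangle .$$

Let $\eta$ be the fraction of a state's leptonic amplitude that comes from its D wave. His 2S and 1D leptonic couplings are in the ratio $0.734:0.095$, and the favoured angle is $\phi=12^\circ$. These give $\eta'=-0.0283$ and $\eta''=0.378$.

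Radiative and power corrections to the static S wave add a term $r$, possibly complex, which is the same for all three states. Thus $\mathcal A_J=C_0+r-C_Sv_J^2$. With $v_n^2=1-4m_c^2/M_n^2$ [11] and $\Delta_n=v_n^2-v_J^2$, the two heavier states have

$$\mathcal A_n=(1-\eta_n)(\mathcal A_J-C_S\Delta_n)+\eta_nC_D . \tag{14}$$

The unknown $r$ now appears only through $\mathcal A_J$. For the ψ′ this reads

$$(1-\eta')\mathcal A_J-\mathcal A'=(1-\eta')\Delta'C_S-\eta'C_D . \tag{15}$$

Dividing the corresponding ψ″ equation by this one gives the sum rule

$$\boxed{\mathcal A''=(1-\eta'')\mathcal A_J+K\big\{(1-\eta')\mathcal A_J-\mathcal A'\big\},\qquad K=\frac{\eta''C_D-(1-\eta'')\Delta''C_S}{(1-\eta')\Delta'C_S-\eta'C_D}} \tag{16}$$

It is homogeneous in the amplitudes, so $\alpha_s$ and the overall meson couplings cancel. The shapes of the distribution amplitudes enter only through $C_D/C_S$.

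For numerical values we take $2m_c=M_{J/\psi}$, so that $\Delta'=0.294$ and $\Delta''=0.327$. The right side of Eq. (15) is then 0.60, 0.97 and 0.74 in models I, II+ and II−. This is 1.8–2.8 times the static amplitude $C_0$. The 13% rule, which assumes a common amplitude, therefore has no basis in this channel.

The absolute size is also reasonable. The measured ratio $\Gamma(\rho\pi)/\Gamma_{ee}=0.315$ for the J/ψ gives $|\mathcal A_J|=1.46\,(0.30/\alpha_s)^2$, if we neglect a one-photon share of about 10% in amplitude. With $\mathcal A'\simeq0$, Eq. (15) holds for $\alpha_s=0.37$–$0.47$. These are plausible values for gluon virtualities $x_iy_iM^2\sim1$ GeV².

For the ψ′, the measured ratio is 0.0040. The continuum cross section of 8.0 pb [13] implies that the photon alone would give 0.0012. The triangle inequality and Eq. (1) then give $|\mathcal A'/\mathcal A_J|\lesssim0.3$ for any phase. Tuan's $g\simeq-e$ corresponds to a magnitude of 0.1. With $\Gamma_{ee}(\psi'')=0.26$ keV, Eq. (1) gives

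$$\Gamma(\psi''\to\rho\pi)=27\ \text{eV}\times|\mathcal A''/\mathcal A_J|^2 .$$

The results follow. The mixing share is the fraction of Eq. (15) due to $-\eta'C_D$. The widths are for $\mathcal A'=0$, with the range for $|\mathcal A'/\mathcal A_J|\le0.3$ in parentheses.

| model | $C_0$ | $C_S$ | $C_D$ | mixing share | $K$ | Γ(ψ″→ρπ), keV |
|---|---|---|---|---|---|---|
| I | 0.340 | 1.56 | 4.56 | 21% | 2.34 | 0.25 (0.15–0.37) |
| II+ | 0.350 | 2.81 | 4.29 | 13% | 1.09 | 0.08 (0.05–0.11) |
| II− | 0.309 | 1.71 | 7.74 | 30% | 3.51 | 0.48 (0.27–0.75) |

Hence

$$\Gamma(\psi''\to\rho\pi)\approx0.05\text{–}0.75\ \text{keV},\qquad B(\psi''\to\rho\pi)\approx(0.2\text{–}2.7)\times10^{-5}. \tag{17}$$

Taking $m_c=1.4$ GeV raises the central widths by 30–45%. The higher terms in Eq. (13) lower that of model I by about 40%. Neither change approaches the 9.8 keV required by mixing alone.

An analysis of the CLEO cross sections, assuming a phase of $-90^\circ$, allowed either $B=(2.1\pm0.3)\times10^{-3}$ or $B=(2.4^{+3.4}_{-2.0})\times10^{-5}$ [14]. Equation (17) agrees with the second solution and not the first. It corresponds to a resonant cross section of 0.02–0.27 pb. Its interference with the continuum has an amplitude of 10–40% of the continuum cross section, and can be sought in a scan of the ψ″.

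In summary, the change in the strong amplitude $g$ between J/ψ, ψ′ and ψ″ is calculable in colour-singlet factorization. The calculated difference between J/ψ and ψ′ has about the observed size, without a nearby glueball. S–D mixing at $\phi=12^\circ$ acts in the direction Rosner proposed, but it is the smaller effect. Equation (16) provides a test that does not depend on the radiative correction to the S wave.

<u>**Remarks**</u>

(i) Our static integrands agree with those of Ref. [10], but our numbers do not. Table 2 of that paper gives 630 for the static integral, where model II− gives $2160\,C_0=667$. More importantly, its order-$v^2$ result corresponds to $C_S/C_0\approx2.2$, where we find 5.5 or 8.0 for the same inputs. We have not located the origin of the difference. Besides the checks on Eq. (6), we note that the soft-gluon term (7), extended over all $x_3$, already supplies $\pi^2/12$ of the coefficient $(\pi^2+1)/12$ in Eq. (12). Even with $C_S/C_0=2.2$ and our $C_D$, Eq. (16) would give at most 1.5 keV for $\mathcal A'=0$.

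(ii) Tuan [2] also raised the question of isospin violation beyond the one-photon term. The same diagrams give one such term. Replacing gluon $i=1$ or 2 by a photon leaves Eq. (6) unchanged. The factor $g_s^4\,d^{abc}d^{abc}/16=\frac56g_s^4$ becomes $2g_s^2(4\pi\alpha)\,\frac23\,Q_i$, where $Q_i$ is the charge of the light quark. For both waves and any $v$, the tree amplitudes therefore satisfy

$$\frac{\mathcal A_{\gamma gg}}{\mathcal A_{3g}}=\frac85\,\frac\alpha{\alpha_s}\,(Q_1+Q_2). \tag{18}$$

This counting is familiar for baryon pairs [15]. For ρπ, $K^*\bar K$ and $\omega\pi^0$ it amounts to $e\to e+\frac8{15}(\alpha/\alpha_s)g$. Applied to the difference (15), it changes the $\omega\pi^0$ amplitude between J/ψ and ψ′ by roughly 10% of the one-photon term, with no quark mass difference involved.

(iii) We have not calculated $r$. The near vanishing of $\mathcal A'$ is therefore an input, and this is not a complete solution of the puzzle. With our choice of $m_c$ it requires $r\approx(0.7\text{–}1.7)\,C_0$, so radiative corrections to $C_S$ and $C_D$ may also be sizeable. Only a correction common to both cancels in $K$. Colour-octet terms and open-charm rescattering are omitted, and the range (17) does not include them. For Rosner's disfavoured solution, $\phi=-27^\circ$, mixing increases the ψ′ amplitude and the denominator of $K$ can be small, so we make no prediction. For the favoured angle, a measured width of several keV would indicate that long-distance effects control the decay.
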